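# The Thue–Morse degree is not an atom, and there are continuum many atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We order infinite words by finite-state transduction. We prove that the degree of the Thue–Morse word is not an atom, and that it lies above infinitely many atoms. We also prove that there are continuum many atoms, including uncomputable ones. This answers three questions listed by Endrullis, Karhumäki, Klop and Saarela. The Rudin–Shapiro, paperfolding and Fibonacci words are not atoms either. The proofs use the skew product of a shift with the minimal-rank part of a finite automaton.

## 1. Introduction

A *transducer* is a complete deterministic finite automaton with an initial state and a finite, possibly empty, output word on each edge. For right-infinite words over finite alphabets, write $x\ge y$ if some transducer maps $x$ to $y$. The classes of this preorder are the *transducer degrees* of Endrullis, Hendriks and Klop [6]. The least degree consists of the ultimately periodic words. An *atom* is a minimal degree above it. We also call a word an atom if its degree is one.

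### Previous results

Write $\langle f\rangle=10^{f(0)}10^{f(1)}\cdots$. The word $\langle n\rangle$ is an atom [6], and so is $\langle n^2\rangle$ [7]. Endrullis, Karhumäki, Klop and Saarela [8] found one atom $\langle f\rangle$ for each positive degree of the polynomial $f$. This gives countably many atoms, all computable. They also constructed an uncomputable word whose computable transducts are all ultimately periodic. Later work treats suprema, infima and polynomial words [9, 10].

The extended version of [8] lists these open questions.

- **Q1.** Are there $2^{\aleph_0}$ atoms?
- **Q2.** Are there uncomputable atoms?
- **Q3.** Is the Thue–Morse word $\mathbf t=01101001\cdots$ an atom?

Shallit offered a prize for Q3 in 2014 (see [7]). To our knowledge, all three questions have remained open.

### New results

For each prime $p\equiv1\pmod4$, fix a primitive root $g$ modulo $p$. Define a word $\mathbf y^{(p)}$ over $\mathbb F_p$ by
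$$
y_0=0,\qquad y_{n+1}=\begin{cases}g\,y_n&\text{if }t_n\ne t_{n+1},\\ y_n+1&\text{if }t_n=t_{n+1}.\end{cases}
$$
For $p=5$ and $g=2$, this is $00124343434312312\cdots$. These words are 2-automatic, being uniform transducts of a 2-automatic word [4].

**Theorem A.** *The words $\mathbf y^{(p)}$ are pairwise inequivalent atoms, each strictly below $\mathbf t$. In particular, $\mathbf t$ is not an atom.*

**Theorem B.** *There is an infinite minimal shift all of whose right-infinite words are atoms. Hence there are $2^{\aleph_0}$ atoms. Moreover, every Turing degree contains a word that is an atom.*

**Theorem C.** *Each of the following words lies strictly above an atom: every paperfolding word, the Rudin–Shapiro word, and every Sturmian word whose slope has bounded partial quotients, including the Fibonacci word.*

We also show that deleting every third letter of the period-doubling word strictly lowers its degree (Proposition 6.4). This is the example in Q4 of [8]. Our arguments do not cover Sturmian slopes with unbounded partial quotients.

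### Method

To prove that rational languages have densities, Berthé, Goulet-Ouellet and Perrin [1] pass to the minimal $\mathcal J$-class that a shift meets in a transition monoid. They then form a skew product over the shift. We use this idea to turn an arbitrary transducer into a finite covering of the shift.

The period-doubling shift has, up to translation, just one place where the past does not determine the next letter. We build a covering in which the two alternatives rejoin on exactly one sheet, and we hide the choice on that sheet. This is analogous to filling in an unramified puncture of a square-tiled surface. We then show that a transducer which hides the choice on any further sheet must hide it on all sheets, and so has periodic output. Every other transducer can be inverted.

## 2. Lifting a shift through an automaton

Shifts are two-sided, and $S$ is the shift map. Put $X^+=\{x_{[0,\infty)}:x\in X\}$. Two sequences are *left-asymptotic* if they agree on some left half-line. *Right-asymptotic* is defined likewise.

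A shift is *linearly recurrent* (LR) with constant $C$ if, for all $n\ge1$, every factor of length $Cn$ contains every factor of length $n$. A *return word* to $w$ is a word $r$ such that $rw$ is a factor containing $w$ exactly twice, as a prefix and as a suffix. In an LR shift, $|r|\le C|w|$.

We use three standard facts.

- **(F1)** An infinite shift contains two distinct left-asymptotic points.
- **(F2)** No point of an infinite minimal shift is periodic on a half-line.
- **(F3)** LR shifts are uniquely ergodic [5]. Hence, for any morphism $h$, the ratio $|h(w)|/|w|$ converges uniformly over factors $w$ as $|w|\to\infty$.

Let $\mathcal A$ be a complete deterministic automaton with state set $Q$. Let $X^{\mathcal A}$ be the shift of bi-infinite *paths* $\omega=(q_i,x_i)_{i\in\mathbb Z}$, where $q_{i+1}=q_i\cdot x_i$ and the *label* $x$ lies in $X$.

The next lemma is the form of the construction in [1] that we need. Parts (c) and (d) correspond to known preservation theorems for uniform and linear recurrence; see [2] and the work of Semenov and Pritykin cited there.

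**Lemma 2.1.** *Let $X$ be minimal. There are integers $D,N\ge1$ with the following properties.*

*(a) For $x\in X$ and $i\in\mathbb Z$, taking the state at time $i$ is a bijection from the paths labelled $x$ onto $Q\cdot x_{[i-N,i)}$. This set has $D$ elements.*

*(b) Every run on $x_{[0,\infty)}$ agrees from time $N$ onward with a path labelled $x$.*

*(c) $X^{\mathcal A}$ is a finite disjoint union of minimal shifts, called its components.*

*(d) If $X$ is LR, then so is every component.*

*Proof.* Let $D$ be the minimum of $|Q\cdot w|$ over factors $w$ of $X$, attained at $w_0$. Choose $N$ so that all factors of length $N$ contain $w_0$. The sets $I_i=Q\cdot x_{[i-N,i)}$ then have size $D$. So does $I_i\cdot x_i=Q\cdot x_{[i-N,i]}$, which is contained in $I_{i+1}$. Thus $x_i$ maps $I_i$ bijectively onto $I_{i+1}$. This gives (a) and (b).

For (c), consider the shift of $D$-tuples of distinct paths with a common label. It is closed by (a). Any minimal subshift of it projects onto $X$. The $D$ coordinate projections of that subshift are therefore minimal shifts covering $X^{\mathcal A}$. Distinct minimal shifts are disjoint, so the components are clopen.

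For (d), let $U$ be a factor of length $n$ of a component $\Omega$. For $s\ge1$, let $\Omega_s$ be the set of paths in $\Omega$ with no occurrence of $U$ starting in $[0,s)$. Let $b_s(x)$ count the paths in $\Omega_s$ labelled $x$, and put $m_s=\max_x b_s(x)\le D$.

Suppose $m_s>0$. If $b_{s+1}(x)=m_s$ for all $x$, then $\Omega_{s+1}=\Omega_s$. This set is then nonempty, closed, proper and forward invariant, contrary to minimality. So $b_{s+1}(x)<m_s$ for some $x$.

By (a) and the clopenness of $\Omega$, the number $b_{s+1}(x)$ depends only on $x_{[-M,s+n+M)}$, where $M$ depends only on $\Omega$. Every point of $X$ contains this window inside $[0,s')$, where $s'=C(s+n+2M)$. Hence $m_{s'}<m_s$. Starting from $s=1$ and repeating at most $D$ times gives $m_s=0$ with $s=O(n)$. ∎

Components are disjoint compact invariant sets. Consequently, **left- or right-asymptotic paths lie in the same component**.

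A pair of paths with a common label is a path of $\mathcal A\times\mathcal A$. Call an equivalence relation on a component $\Omega$ *regular* if it is a union of components of $X^{\mathcal A\times\mathcal A}$. Equivalently, it is a clopen invariant set of pairs with a common label.

**Lemma 2.2.** *If $R$ and $R'$ are regular, then the number of $R'$-classes meeting the $R$-class of $\omega$ is independent of $\omega\in\Omega$.*

*Proof.* For $x'$ close to $x$, Lemma 2.1(a) matches the paths labelled $x$ bijectively with nearby paths labelled $x'$. This matching preserves the clopen sets $\Omega$, $R$ and $R'$. The number in question is thus locally constant. It is also shift invariant, so it is constant by minimality. ∎

## 3. Outputs and inversion

Now let $\mathcal A$ be a transducer, and let $h$ be the morphism sending each edge to its output. Call a component $\Omega$ *active* if $h(\omega_{[0,\infty)})$ is infinite and not ultimately periodic for some $\omega\in\Omega$.

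In an active component, edges with nonempty output occur with bounded gaps. Each path therefore has a two-sided output $H(\omega)$, indexed so that $h(\omega_{[0,\infty)})$ starts at coordinate $0$. The map $H$ is continuous, and
$$H(S\omega)=S^{|h(\omega_0)|}H(\omega).$$
The shifts of the points $H(\omega)$ form an infinite minimal shift, so (F2) applies to them.

Two runs on the same input might produce the same output at different speeds. The next lemma shows that they cannot drift apart.

**Lemma 3.1.** *Let $X$ be LR, and let $\omega,\omega'$ be paths with a common label in an active component $\Omega$. Suppose $h(\omega_{[0,\infty)})$ and $h(\omega'_{[0,\infty)})$ have a common infinite suffix. Then there is $k_0$ such that every pair $(\eta,\eta')$ in the component of $(\omega,\omega')$ satisfies $H(\eta')=S^kH(\eta)$ for some $|k|\le k_0$.*

*Proof.* Put $\xi=(\omega,\omega')$. Its component $\Xi$ is LR, say with constant $C$. Let $h_1,h_2$ be the output morphisms of its two coordinates. After shifting $\xi$, and exchanging the coordinates if necessary, we may assume that
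$$z:=h_1(\xi_{[0,\infty)})=\alpha\,h_2(\xi_{[0,\infty)})$$
for a finite word $\alpha$. Put $\Delta(w)=|h_1(w)|-|h_2(w)|$. Both coordinates lie in $\Omega$, so (F3) gives $\Delta(w)=o(|w|)$ uniformly over factors of $\Xi$.

Each $|h_i(w)|$ lies between $\lfloor |w|/C\rfloor$ and a constant multiple of $|w|$. So there is $C'$ such that every factor of $z$ of length $C'm$ contains all factors of $z$ of length $m$. Since $z$ is not periodic,
$$\text{no factor of $z$ of length $C'(e+1)$ has period $e\ge1$.}\tag{1}$$

Let $w=\xi_{[0,n)}$ with $n$ large. Let $U$ be the prefix of $h_2(w)$ of length $\lfloor n/C\rfloor-|\alpha|$. Then $\alpha U$ is a prefix of $h_1(w)$.

Suppose $w$ occurs in $\xi$ at a position $j$ with $0\le j\le C(C+1)n$. Then $U$ occurs in $z$ at both positions
$$|\alpha|+|h_1(\xi_{[0,j)})|\quad\text{and}\quad|\alpha|+|h_2(\xi_{[0,j)})|.$$
Their distance is $|\Delta(\xi_{[0,j)})|=o(n)$, and if nonzero it is a period of $U$. Fixing $n$ large enough, (1) forces $\Delta(\xi_{[0,j)})=0$ for all such $j$.

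For every return word $r$ to $w$, the word $rw$ occurs in $\xi_{[0,C(C+1)n)}$. Hence $\Delta(r)=0$. Since $\xi_{[0,\infty)}$ is a concatenation of return words to $w$, the integers $k_j=|\alpha|-\Delta(\xi_{[0,j)})$ are bounded for $j\ge0$.

Finally, $H(S^j\omega')$ and $S^{k_j}H(S^j\omega)$ agree from coordinate $-|h_2(\xi_{[0,j)})|$ onward. Every point of $\Xi$ is a limit of points $S^j\xi$ with $j\to+\infty$. The result follows by continuity of $H$. ∎

For paths in an active component, write $\omega\sim\omega'$ if they have the same label and $H(\omega')$ is a shift of $H(\omega)$. When $X$ is LR, Lemma 3.1 shows that $\sim$ is regular.

Call an infinite minimal shift $Y$ *lossless* if the following holds for every transducer $\mathcal T$ and every active component $\Theta$ of $Y^{\mathcal T}$:

> If $\theta,\theta'\in\Theta$ agree on $(-\infty,0)$ and $H(\theta)=H(\theta')$, then $\theta=\theta'$.

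This is a variable-length version of the right-closing property of symbolic dynamics [11].

**Lemma 3.2.** *If $Y$ is lossless, then every $y\in Y^+$ is an atom.*

*Proof.* By (F2), $y$ is not ultimately periodic. Let $z=\mathcal T(y)$ be infinite and not ultimately periodic. By Lemma 2.1(b), the run on $y$ eventually follows a path in an active component $\Theta$.

By compactness and losslessness, there is $m$ such that, for $\theta\in\Theta$, the edge $\theta_0$ is determined by $\theta_{[-m,0)}$ and $H(\theta)_{[0,m)}$. Take $m$ at least as large as every edge output.

Construct a transducer that stores the last $m$ decoded edges and a buffer of at most $m$ input letters. Whenever the buffer is full, it decodes the next edge, writes that edge's label, and removes that edge's output from the front of the buffer. It repeats this while the buffer remains full. Only boundedly many repetitions are needed, because runs of edges with empty output have bounded length.

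Suitably initialized, this transducer maps a suffix of $z$ to a suffix of $y$. Finite prefixes do not affect degrees, so $z\ge y$. ∎

## 4. Constructing lossless shifts

Throughout this section we assume the following.

> **(H)** $X$ is an infinite LR shift. There are a compact metrizable abelian group $K$, an element $\rho\in K$, and a continuous surjection $\varphi:X\to K$ with $\varphi(Sx)=\varphi(x)+\rho$. There are distinct points $x^+,x^-\in X$ that agree outside $[0,\ell)$. The fibres of $\varphi$ with more than one point are exactly the pairs $\{S^jx^+,S^jx^-\}$, $j\in\mathbb Z$.

Give $K$ a translation-invariant metric. Left- or right-asymptotic points have the same image under $\varphi$. So the only distinct asymptotic pairs in $X$ are those listed in (H). Also, $\rho$ has infinite order, since orbits in $X$ are infinite and fibres are finite. For a path $\omega$, we write $\varphi(\omega)$ for $\varphi$ of its label.

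### Silent paths

Let $\mathcal A$ be any transducer and $\Omega$ an active component of $X^{\mathcal A}$. Let $F$ be the finite set of paths in $\Omega$ labelled $x^+$. For $\omega\in F$, define:

- $\bar\omega$, the path labelled $x^-$ that agrees with $\omega$ on $(-\infty,0)$;
- $\gamma\omega$, the path labelled $x^+$ that is right-asymptotic to $\bar\omega$.

The second exists and is unique by Lemma 2.1(a). Both paths lie in $\Omega$. Call $\omega$ *silent* if $H(\omega)=H(\bar\omega)$.

**Lemma 4.1.**

*(a) If $\omega$ is silent, then $\gamma\omega\sim\omega$.*

*(b) If $\omega$ is silent and $\eta\sim\omega$, then $\eta$ is silent.*

*(c) Some path in $F$ is not silent.*

*Proof.* (a) The outputs of $\gamma\omega$ and $\bar\omega$ have a common suffix, and $H(\bar\omega)=H(\omega)$. Apply Lemma 3.1.

(b) The pairs $(\omega,\eta)$ and $(\bar\omega,\bar\eta)$ are left-asymptotic, so $\bar\omega\sim\bar\eta$ by regularity. Hence $H(\bar\eta)$ is a shift of $H(\eta)$. These two sequences agree on $(-\infty,0)$, so (F2) forces the shift to be trivial.

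(c) Suppose all paths in $F$ are silent. Put
$$V=\{(\omega,\eta)\in\Omega^2:\varphi(\omega)=\varphi(\eta)\}.$$
Let $W\subseteq V$ consist of the pairs for which $H(\eta)=S^kH(\omega)$ for some integer $k$. This $k=k(\omega,\eta)$ is unique by (F2).

We first show that $W$ is clopen in $V$ and that $k$ is locally constant. The pairs in $V$ with a common label form finitely many components, each contained in $W$ or disjoint from it. By (H), the other pairs are, up to order and shift, the finitely many pairs $(\omega,\bar\eta)$ with $\omega,\eta\in F$.

Such a pair is left-asymptotic to $(\omega,\eta)$ and right-asymptotic to $(\omega,\gamma\eta)$. Its orbit closure consists of its orbit and the components of these two pairs. Since $H(\bar\eta)=H(\eta)$ and $\gamma\eta\sim\eta$, this closure is contained in $W$ or disjoint from it. So both $W$ and $V\setminus W$ are finite unions of closed sets.

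By Lemma 3.1, $k$ is bounded on the components contained in $W$. By (F2), two pairs in $W$ that agree on $(-\infty,0)$, or on $[0,\infty)$, have the same value of $k$. So $k$ is also bounded on the remaining orbits in $W$. Its finitely many level sets are closed, so it is locally constant.

Since $\Omega^2$ is zero-dimensional, $k$ extends to a locally constant function on a clopen set $\mathcal N\subseteq\Omega^2$ with $\mathcal N\cap V=W$. Consider these conditions on $(\omega,\eta)\in\mathcal N$:

1. $(S\omega,S\eta)\in\mathcal N$, and $k(S\omega,S\eta)=k(\omega,\eta)+|h(\eta_0)|-|h(\omega_0)|$.
2. The word $h(\eta_0)$ occurs in $H(\omega)$ at position $k(\omega,\eta)$.

Both conditions are clopen and hold on $W$. The pairs in $\mathcal N$ violating one of them therefore form a compact set disjoint from $V$. So there is $\varepsilon>0$ such that both hold for all pairs in $\mathcal N$ with $\operatorname{dist}(\varphi(\omega),\varphi(\eta))<\varepsilon$. This distance is shift invariant.

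Fix $\omega\in\Omega$. By recurrence, choose $\eta=S^j\omega$, with $j>0$ and $h(\omega_{[0,j)})$ nonempty, so close to $\omega$ that $(\omega,\eta)\in\mathcal N$, $k(\omega,\eta)=0$, and the distance is less than $\varepsilon$. By induction, both conditions hold for $(S^i\omega,S^i\eta)$ for all $i\ge0$, and
$$k(S^i\omega,S^i\eta)=|h(\eta_{[0,i)})|-|h(\omega_{[0,i)})|.$$
Condition 2 now says that $h(\eta_i)$ occurs in $H(\omega)$ at position $|h(\eta_{[0,i)})|$. Thus $h(\omega_{[0,\infty)})=h(\omega_{[j,\infty)})$. This word is periodic, contradicting (F2). ∎

### Masks

Put $u=x^+_{[0,\ell)}$ and $v=x^-_{[0,\ell)}$. Let $\mathcal B$ be an automaton in which each letter permutes the state set $P$, where $|P|\ge\max(3,2\ell)$. Identify $X^{\mathcal B}$ with $X\times P$, so that $(x,q)$ is the path labelled $x$ with state $q$ at time $0$.

Define a permutation $c$ of $P$ by
$$c(q)\cdot u=q\cdot v.$$
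Then $(x^-,q)$ is left-asymptotic to $(x^+,q)$ and right-asymptotic to $(x^+,c(q))$. Call $\mathcal B$ a *mask* if:

- **(M1)** $c$ fixes a state $q_*$ and permutes all other states in a single cycle;
- **(M2)** $X^{\mathcal B}$ is minimal.

Take the two finite paths from $q_*$ labelled $u$ and $v$, and identify their $i$-th edges for each $i$. Call the resulting equivalence classes of edges *colours*. Let $\kappa$ send each edge to its colour. We regard $\mathcal B$ as a transducer with output $\kappa$, and put
$$Y=\kappa(X^{\mathcal B}).$$
Since $q_*\cdot u=q_*\cdot v$, we have
$$\kappa(x^+,q_*)=\kappa(x^-,q_*).\tag{2}$$
The identified edges leave at most $2\ell-1$ states. So there is a state $q_1$ such that each edge leaving $q_1$ is the only edge of its colour.

**Lemma 4.2.** *Let $\mathcal B$ be a mask and $\beta,\beta'\in X^{\mathcal B}$. If $\kappa(\beta)$ and $\kappa(\beta')$ are left-asymptotic, then so are $\beta$ and $\beta'$. The same holds on the right. In either case $\varphi(\beta)=\varphi(\beta')$.*

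*Proof.* Let $x,x'$ be the labels, and suppose $\tau=\varphi(x')-\varphi(x)\ne0$. Since $X$ is uncountable, some $a'\in X$ is alone in its fibre. Choose $a$ with $\varphi(a)=\varphi(a')-\tau$. After shifting both points, we may assume $a_0\ne a'_0$. By compactness, $a$ has a neighbourhood $U$ such that
$$b\in U,\quad\varphi(b')=\varphi(b)+\tau\quad\Longrightarrow\quad b_0\ne b'_0.$$
By (M2), every half-line contains a time $i$ at which $S^ix\in U$ and $\beta$ is in state $q_1$. The labels differ at such a time, so the colours differ. This contradicts the hypothesis.

Thus $\tau=0$, and $x,x'$ agree outside a finite interval. Take a half-line on which both labels and colours agree. At some time in it, $\beta$ is in state $q_1$, and hence so is $\beta'$. Since letters act by permutations, the paths agree throughout that half-line. ∎

In particular, $\varphi$ descends to a continuous map on $Y$, which we also denote by $\varphi$. Since $\rho$ has infinite order, $Y$ is an infinite minimal shift.

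**Theorem 4.3.** *Assume (H), and let $\mathcal B$ be a mask. Then $Y$ is lossless, and no word in $Y^+$ can be transduced to a word in $X^+$. Consequently, every word in $X^+$ lies strictly above an atom, namely its image under $\mathcal B$.*

*Proof.* Let $\mathcal T$ be a transducer reading colours, and let $\mathcal A$ be $\mathcal B$ followed by $\mathcal T$. A path of $\mathcal A$ is a pair $(\beta,\theta)$, where $\beta\in X^{\mathcal B}$ and $\theta$ is a path of $\mathcal T$ labelled $\kappa(\beta)$. Its output is that of $\theta$. Let $\pi(\beta,\theta)\in P$ be the state of $\beta$ at time $0$. In any active component, and for $\omega\in F$,
$$\pi(\gamma\omega)=c(\pi(\omega)),\qquad\qquad \pi(\omega)=q_*\ \Longrightarrow\ \omega\text{ is silent}.\tag{3}$$
The first statement follows from the definition of $c$, and the second from (2). Also $\pi(F)=P$, because every component projects onto the minimal shift $X^{\mathcal B}$.

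*Losslessness.* Suppose $\theta\ne\theta'$ lie in an active component of $Y^{\mathcal T}$, agree on $(-\infty,0)$, and have the same output. By determinism, their labels $\kappa(\beta)$ and $\kappa(\beta')$ are distinct. By Lemma 4.2, $\beta$ and $\beta'$ are left-asymptotic. Their labels in $X$ are distinct too, again by determinism.

By (H), after shifting and possibly exchanging them, $(\beta,\theta)$ and $(\beta',\theta')$ become $\omega$ and $\bar\omega$, where $\omega$ is a silent path in an active component of $X^{\mathcal A}$. Since their colour sequences differ, (2) gives $\pi(\omega)\ne q_*$.

The relation "same label and same value of $\pi$" is regular, because letters permute $P$. By Lemma 2.2, the images under $\pi$ of all $\sim$-classes have the same size $m$. By Lemma 4.1(a), (b) and (3), the image of a class containing a silent path is $c$-invariant.

Applying this to the class of $\omega$ gives $m\ge|P|-1\ge2$. Now take a class in $F$ whose image contains $q_*$. By (3), it contains a silent path. Its image is therefore $c$-invariant, contains $q_*$, and has at least two elements. By (M1) it equals $P$, so $m=|P|$.

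Every class in $F$ thus contains a path with $\pi=q_*$. By (3) and Lemma 4.1(b), all paths in $F$ are silent. This contradicts Lemma 4.1(c), so $Y$ is lossless.

*Strictness.* Suppose $\mathcal T$ maps a word in $Y^+$ to a word in $X^+$. By Lemma 2.1(b) and minimality, $Y^{\mathcal T}$ has an active component $\Theta$ with $H(\Theta)\subseteq X$. By (F1), there are distinct $\theta,\theta'\in\Theta$ agreeing on $(-\infty,0)$. Their outputs are left-asymptotic, and are distinct by losslessness. So these outputs are $S^jx^+$ and $S^jx^-$, in some order.

Let $\mathcal T'$ be $\mathcal T$ followed by $\mathcal B$. Combine $\theta,\theta'$ with the corresponding paths $S^j(x^\pm,q_*)$ of $\mathcal B$. We obtain distinct paths in $Y^{\mathcal T'}$ that agree on $(-\infty,0)$. By (2), they have the same output. That output lies in $Y$, so their common component is active. This contradicts losslessness.

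The last assertion of the theorem follows from Lemma 3.2. ∎

## 5. Examples

**Lemma 5.1.** *If $\mathcal B$ satisfies (M1) but not (M2), there is a continuous map $f:X\to P$ with $f(Sx)=f(x)\cdot x_0$ and $f(x^\pm)=q_*$.*

*Proof.* The paths $(x^+,q)$, $(x^-,q)$ and $(x^+,c(q))$ lie in one component. So all $(x^+,q)$ with $q\ne q_*$ lie in one component. Every component projects onto $X$. If there is a second component, its only path labelled $x^+$ must therefore be $(x^+,q_*)$. By Lemma 2.2, applied to "same label" and equality, it has exactly one path with each label. It is the graph of the required map $f$. ∎

For a prime $p\equiv1\pmod 4$, let $\mathcal B_p$ have state set $\mathbb F_p$ and transitions
$$q\cdot0=gq,\qquad q\cdot1=q+1.$$
For $u=0$ and $v=1$, we get $c(q)=g^{-1}(q+1)$. Since $g$ is a primitive root, (M1) holds with $q_*=1/(g-1)$. Two edges have the same colour exactly when they have the same source and target. So the colour sequence of a run has the same degree as its state sequence.

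### Two families of Toeplitz shifts

Let $\nu$ be the 2-adic valuation. For $m$ an odd 2-adic integer, define $\chi:\mathbb Z_2\setminus\{0\}\to\{0,1\}$ by one of these rules:

- *period doubling:* $\chi(2^km)=k\bmod2$;
- *paperfolding with instructions $(\epsilon_k)$:* $\chi(2^km)=\epsilon_k+(m-1)/2\bmod2$.

Let $X$ consist of the binary sequences $x$ for which some $\tau\in\mathbb Z_2$ satisfies $x_i=\chi(\tau+i)$ whenever $\tau+i\ne0$. The set of such pairs $(x,\tau)$ is closed, because $\chi$ is locally constant. We check (H).

Suppose $x,x'$ correspond to $\tau,\tau'$, with $\nu(\tau'-\tau)=j<\infty$. The positions $i$ with $\nu(\tau+i)=j+1$ form a residue class modulo $2^{j+2}$. On this class $\nu(\tau'+i)=j$, and $x'_i$ is constant. For paperfolding, $x_i$ takes both values on it. For period doubling,
$$\nu(\tau+i)=\nu(\tau'-\tau)+1\quad\Longrightarrow\quad x_i\ne x'_i.\tag{4}$$
In both cases $x\ne x'$. So $\varphi(x)=\tau$ is well defined, and it is continuous because its graph is closed. Its fibres are as in (H), with $\varphi(x^\pm)=0$, $\ell=1$, $x_0^+=0$ and $x_0^-=1$.

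A window of length $2^k$ contains exactly one position $i$ with $2^k\mid\tau+i$. Its other letters depend only on $\tau$ modulo $2^{k+1}$. Changing $\tau$ within that class, we can keep the letter at $i$ and arrange that it is determined by $\tau$ modulo $2^{k+3}$. Hence every factor of length $2^k$ occurs in every point along a full residue class modulo $2^{k+3}$. So $X$ is LR, and (H) holds.

If the map $f$ of Lemma 5.1 exists, then by continuity
$$f=q_*\ \text{ on }\ \varphi^{-1}(2^k\mathbb Z_2)\tag{5}$$
for all large $k$.

**Proposition 5.2.** *$\mathcal B_p$ is a mask for the period-doubling shift.*

*Proof.* Suppose not. Let $a_k$ and $b_k$ be the words $x_{[0,2^k)}$ for $\nu(\varphi(x))=k$ and $k+1$, respectively. Then
$$a_0=0,\quad b_0=1,\qquad a_{k+1}=b_ka_k,\quad b_{k+1}=a_ka_k.$$
By (5), both $a_k$ and $b_k$ fix $q_*$ for large $k$.

These words act on $\mathbb F_p$ by affine maps. By induction, the slope of $a_k$ is a nonsquare and that of $b_k$ is a square. Since $p\equiv1\pmod4$, the slope of $a_k$ is not $\pm1$. Thus $a_k$ and $a_ka_k$ have the same unique fixed point.

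Consequently, if $a_{k+1}$ and $b_{k+1}$ fix $q_*$, then so does $a_k$, and hence so does $b_k$. Descending to $k=0$ gives $q_*+1=q_*$, a contradiction. ∎

Write $Y_p$ for the resulting lossless shift. The period-doubling word $\mathbf d$, given by $d_n=\nu(n+1)\bmod 2$, satisfies $d_n=0$ exactly when $t_n\ne t_{n+1}$. So $\mathbf d$ and $\mathbf t$ have the same degree. Moreover, $\mathbf y^{(p)}$ is the state sequence of $\mathcal B_p$ on $\mathbf d$, started at $0$. By Theorem 4.3, **$\mathbf y^{(p)}$ is an atom strictly below $\mathbf t$**.

By Lemma 3.2, every word in $Y_5^+$ is an atom. This set has cardinality $2^{\aleph_0}$, and each degree contains only countably many of its words. So **there are $2^{\aleph_0}$ atoms**, and all but countably many are uncomputable. This answers Q1–Q3.

### Proof of Theorem C

By Theorem 4.3, it suffices to find masks.

*Paperfolding words.* These are the words $(\chi(n))_{n\ge1}$ for the second rule. Suppose $\mathcal B_5$ is not a mask, and that (5) holds for $k+1$. Take $x$ with $\nu(\varphi(x))=k$, and $x'$ with $\varphi(x')=\varphi(x)+2^{k+1}$. Then $x_0\ne x'_0$, while $x_i=x'_i$ for $0<|i|<2^k$.

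The paths $(x,f(x))$ and $(x',f(x'))$ are both in state $q_*$ at times $\pm2^k$. Reading forward and using $q_*\cdot0=q_*\cdot1$, their states agree at time $0$. Reading backward, their states agree at time $1$. Hence $f(x)\cdot0=f(x)\cdot1$, so $f(x)=q_*$.

Thus (5) holds for $k$. By descent, $f$ is constant, contradicting $q_*\cdot1\ne q_*$.

*The Rudin–Shapiro word.* Let $r_n$ be the parity of the number of occurrences of $11$ in the binary expansion of $n$. For $n=2^km$ with $m$ odd,
$$r_n+r_{n-1}\equiv\max(k-1,0)+(m-1)/2\pmod2.$$
So $(r_n)$ has the same degree as a paperfolding word.

*Sturmian words.* A Sturmian shift factors onto a circle rotation with fibres as in (H), where $u=01$ and $v=10$ [12, Chapter 6]. It is LR when its slope has bounded partial quotients [5].

Take $P=\mathbb Z/4\mathbb Z$. Let the letter $0$ act by $q\mapsto q+1$, and let the letter $1$ act by the transposition $(0\ 1)$. Then $c=(0\ 1\ 3)$, so (M1) holds.

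Suppose the map $f$ of Lemma 5.1 exists. For some $m$, it depends only on $x_{[-m,m)}$. Since $f(x)\cdot x_{[0,m)}=f(S^mx)$, it is also determined by $x_{[0,2m)}$. So all return words to a given factor of length $2m$ fix a common state.

The return words to any factor of a Sturmian shift generate the free group on $\{0,1\}$ [3]. Hence the letter $0$ fixes a state, which is false. ∎

## 6. Separating the atoms

From now on $X$ is the period-doubling shift, and $Z$ denotes either $X$ or one of the shifts $Y_p$.

**Lemma 6.1.** *There is $C$ such that, for every $k$, points of $Z$ agreeing on $[0,C2^k)$ have the same value of $\varphi$ modulo $2^k$.*

*Proof.* For $Z=X$, (4) gives $C=2$.

For $Z=Y_p$, let $\beta,\beta'\in X^{\mathcal B_p}$ satisfy $\nu(\varphi(\beta')-\varphi(\beta))=j<k$. Choose $x$ with $\nu(\varphi(x))=j+1$, and let $U$ be the segment of the path $(x,q_1)$ on $[0,2^{j+3})$. Since $X^{\mathcal B_p}$ is LR, $U$ occurs in $\beta$ at some position $0\le i<C2^k$, for a suitable constant $C$.

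The case $Z=X$ gives $\nu(\varphi(\beta)+i)=j+1$. By (4), the labels of $\beta$ and $\beta'$ differ at $i$. Since $\beta$ is in state $q_1$ there, their colours differ too. ∎

*End of the proof of Theorem B.* For $\tau\in\mathbb Z_2\setminus\mathbb Z$, let $y\in Y_5^+$ be the output of $\mathcal B_5$ on $(\chi(\tau+i))_{i\ge0}$. Then $y$ is an atom, and it is computable from the binary digits of $\tau$.

Conversely, search the computable word $\mathcal B_5(\mathbf d)$ for the prefix of $y$ of length $C2^k$. By minimality it occurs, say at position $i$. Lemma 6.1 gives $\tau\equiv i+1\pmod{2^k}$. So $y$ and $\tau$ are Turing equivalent. Every Turing degree contains such a $\tau$. ∎

Say that $\kappa(x,q)\in Y_p$ *lies over* $x$, and that a point of $X$ lies over itself only.

**Lemma 6.2.** *Let $\mathcal A$ be a transducer, and let $\Omega$ be an active component of $X^{\mathcal A}$ with $H(\Omega)\subseteq Z$.*

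*(a) There is a rational $\lambda>0$ such that $\psi(\omega)=\varphi(H(\omega))-\lambda\varphi(\omega)\in\mathbb Q_2$ is locally constant.*

*(b) For $\omega\in F$, we have $\psi(\bar\omega)=\psi(\omega)$ and $\psi(\gamma\omega)-\psi(\omega)\in\mathbb Z$.*

*(c) Let $\sigma=+$ if $\nu(\lambda)$ is even, and $\sigma=-$ otherwise. If $\omega\in F$ and $\psi(\omega)=j\in\mathbb Z$, then $H(\omega)$ lies over $S^jx^\sigma$ and $H(\bar\omega)$ lies over $S^jx^{-\sigma}$.*

*Proof.* (a) For each $k$, choose a factor $w_k$ of $\Omega$ of length $C_12^k$. Take the constant $C_1$ large enough that Lemma 6.1 applies to both the label and the output of $w_k$.

For every return word $r$ to $w_k$, both $|r|$ and $|h(r)|$ are then multiples of $2^k$. Both are $O(2^k)$, since $\Omega$ is LR. So the ratios $|h(r)|/|r|$ lie in a finite set of rationals independent of $k$. By (F3), they converge uniformly to some $\lambda>0$. Fix $k$ so large that they all equal $\lambda$.

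Given $\omega$, let $-i$ be the last nonpositive position at which $w_k$ occurs, and put $b(\omega)=|h(\omega_{[-i,0)})|-\lambda i$. This function is locally constant, and
$$b(S\omega)-b(\omega)=|h(\omega_0)|-\lambda=\psi(S\omega)-\psi(\omega).\tag{6}$$
The continuous invariant function $\psi-b$ is constant by minimality.

(b) By (a), $\psi(S^{-n}\bar\omega)=\psi(S^{-n}\omega)$ and $\psi(S^n\gamma\omega)=\psi(S^n\bar\omega)$ for large $n$. Sum the increments in (6).

(c) The paths $\eta$ with $\varphi(\eta)\ne0$ are dense in $\Omega$. For such $\eta$ close to $\omega$ or to $\bar\omega$, we have $\varphi(H(\eta))=j+\lambda\varphi(\eta)$. So $H(\eta)$ lies over a point whose letter at position $-j$ is $\nu(\lambda)+\nu(\varphi(\eta))$ modulo $2$.

Now $\nu(\varphi(\eta))\bmod2$ is the label of $\eta$ at time $0$. It is $0$ near $\omega$ and $1$ near $\bar\omega$. Passing to limits proves the claim. ∎

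The next proposition completes the proof of Theorem A.

**Proposition 6.3.** *If $p<p'$, then no word in $Y_p^+$ can be transduced to a word in $Y_{p'}^+$.*

*Proof.* Suppose $\mathcal T$ does so, and let $\mathcal A$ be $\mathcal B_p$ followed by $\mathcal T$. There is an active component $\Omega$ of $X^{\mathcal A}$ with $H(\Omega)\subseteq Y_{p'}$. We use $\pi$ and (3) from Theorem 4.3, and write $\kappa',c',q_*'$ for the data of $\mathcal B_{p'}$.

Write $\omega\approx\eta$ if the paths have the same label and $\psi(\omega)-\psi(\eta)\in\mathbb Z$. This relation is regular, by Lemma 6.2(a) and (6). By Lemma 6.2(b) and (3), the image under $\pi$ of each $\approx$-class in $F$ is $c$-invariant. These images cover $\mathbb F_p$, and they have equal size by Lemma 2.2. By (M1), each equals $\mathbb F_p$.

By Lemma 4.1(c), some $\omega^*\in F$ is not silent. Its output and that of $\overline{\omega^*}$ are distinct and left-asymptotic. Lemma 4.2 and (H) then give $\psi(\omega^*)=\varphi(H(\omega^*))\in\mathbb Z$. Let $E$ be the $\approx$-class of $\omega^*$.

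For $\omega\in E$, put $j=\psi(\omega)$. By Lemmas 6.2(c) and 4.2, there is a unique state $\pi'(\omega)\in\mathbb F_{p'}$ such that
$$H(\omega)=S^j\kappa'(x^\sigma,\pi'(\omega)),\qquad H(\bar\omega)=S^j\kappa'(x^{-\sigma},\pi'(\omega)).$$
The state is the same in both formulas because the two outputs are left-asymptotic. Lemma 4.2 also gives the following for $\omega,\eta\in E$.

- $\omega\sim\eta$ if and only if $\pi'(\omega)=\pi'(\eta)$.
- $\omega$ is silent if and only if $\pi'(\omega)=q'_*$.
- $\pi'(\gamma\omega)=(c')^{\pm1}(\pi'(\omega))$, with the fixed sign $\sigma$. Here we use that $H(\gamma\omega)$ and $H(\bar\omega)$ have a common suffix.

Applying $\gamma$ repeatedly to $\omega^*$ shows that $E$ meets at least $p'-1$ classes of $\sim$.

On the other hand, $E$ contains paths with $\pi=q_*$. They are all silent, so they all lie in one $\sim$-class. Apply Lemma 2.2 to the regular relations "$\approx$ and same value of $\pi$" and $\sim$. It shows that any two paths in $E$ with the same value of $\pi$ are $\sim$-equivalent. So $E$ meets at most $p$ classes of $\sim$.

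Hence $p'-1\le p$, which is impossible for odd primes $p<p'$. ∎

**Proposition 6.4.** *Let $\mathbf w$ be obtained from the period-doubling word $\mathbf d$ by deleting its third, sixth, ninth, … letters. Then $\mathbf w$ is not ultimately periodic, and $\mathbf w\not\ge\mathbf d$.*

*Proof.* Taking every second letter of $\mathbf w$, starting with the first, gives $(\chi(3n+1))_{n\ge0}=(\chi(n+\tfrac13))_{n\ge0}$. This word lies in $X^+$, so $\mathbf w$ is not ultimately periodic.

Suppose $\mathcal T(\mathbf w)=\mathbf d$. Let $\mathcal A$ be the deleting transducer, a counter modulo $3$, followed by $\mathcal T$. Its run on $\mathbf d=x^+_{[1,\infty)}$ eventually agrees with a path $\omega$ labelled $x^+$. This path lies in an active component whose outputs are in $X$.

Along $\omega$, the deleted positions are exactly the multiples of $3$, including $0$. So $\omega$ is silent. But $H(\omega)$ has a common suffix with $\mathbf d$, so $\psi(\omega)=\varphi(H(\omega))\in\mathbb Z$. Lemma 6.2(c) then gives $H(\omega)\ne H(\bar\omega)$, a contradiction. ∎

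This also gives a second proof that $\mathbf t$ is not an atom.
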